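\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{cleveref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\crefname{assumption}{Assumption}{Assumptions}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\title[Balance-robust EDG-HDG for rotating and stratified flow]{A balance-robust embedded-hybridized discontinuous Galerkin method for rotating and stratified flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pressure-robust methods are insensitive to gradient fields in a prescribed body force. In rotating and stratified flow the dominant forces depend on the solution, and we show that pressure-robustness is then not enough. For every finite element space generated from a lattice by local rules, of any degree and with any local reconstruction, there are an axis of rotation (or of gravity) and a smooth flow for which the Galerkin method has a relative error of at least $1/\sqrt2$, on all fine meshes, as the Rossby (or Froude) number $\varepsilon$ tends to zero. We then present an embedded-hybridized discontinuous Galerkin method for the three dimensional nonlinear Boussinesq equations that removes this locking on all shape-regular tetrahedral meshes. It applies the stiff forces to a reconstruction of the unbalanced part of the flow and needs one additional scalar facet unknown. On any polyhedral domain it converges uniformly in $\varepsilon$ and the viscosity $\nu$ for bounded families of smooth solutions. For periodic, well-prepared data the error is $O(h^k(\nu+h)^{1/2})$, with a constant that depends on neither $\varepsilon$ nor $\nu$. For arbitrary smooth periodic data the balanced part of the flow still converges at a uniform algebraic rate.
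\end{abstract}

\keywords{Boussinesq equations, pressure-robustness, Coriolis force, locking, embedded discontinuous Galerkin methods, asymptotic-preserving methods.}

\maketitle

\section{Introduction}
\label{sec:intro}

A discretization of an incompressible flow problem is \emph{pressure-robust} if its velocity does not react to a gradient field in the body force \cite{JLMNR}. Divergence-free $H(\operatorname{div})$-conforming methods have this property by construction. Other methods acquire it when the load is tested with a divergence-free reconstruction. This was shown by Linke \cite{Linke} for the Crouzeix--Raviart element, by Lederer et al.\ \cite{LLMS} for the Taylor--Hood and mini elements, and by Lederer and Rhebergen \cite{LR} for the embedded discontinuous Galerkin (EDG) method. With upwinding, divergence-free methods of degree $k$ moreover converge with order $k+1/2$ at high Reynolds number \cite{BBG,HH}.

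Two standard motivations for this theory are natural convection and flow in a rotating frame, where a very large force is almost entirely balanced by the pressure. In two dimensions, with constant rotation, the Coriolis force of every divergence-free field is locally a gradient, and pressure-robustness addresses the difficulty. In three dimensions the Coriolis and buoyancy forces are gradients only for special, \emph{balanced}, states. The interpolant of a balanced state is in general not balanced. If the forces have size $1/\varepsilon$, the usual error analysis therefore produces a term $h^{k+1}/\varepsilon$, even for a pressure-robust method and a solution that does not depend on $\varepsilon$. We call a method \emph{balance-robust} if it converges uniformly in $\varepsilon$ on bounded families of smooth solutions. The question is whether such methods exist on meshes that are not aligned with the axes of rotation and gravity.

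The difficulty is well known in geophysical fluid dynamics. Compatible finite elements have exact geostrophic modes for the linear shallow water equations \cite{CS}, and their three dimensional versions use columnar meshes \cite{NSC}. For unstructured meshes, separate solvers for the balanced pressure have been developed \cite{MMPP}. Stabilized and pressure-robust methods with a Coriolis term are studied in \cite{Codina} and \cite{DJ}, respectively. We know of no error estimate for the three dimensional equations on non-aligned meshes that is uniform in $\varepsilon$.

In this paper we first show that the term $1/\varepsilon$ reflects a real failure. Every Galerkin method built from a lattice by local rules locks for some axis (\cref{thm:lock}), and this includes the reconstructed EDG method of \cite{LR}. We then construct a balance-robust method, starting from the embedded-hybridized (EDG-HDG) method of \cite{RW20}. We prove an error estimate of order $k+1/2$ for the nonlinear equations on arbitrary shape-regular meshes (\cref{thm:main}) and deduce balance-robustness on every polyhedral domain (\cref{cor:uniform}). In the periodic case we bound the error in terms of the initial data alone, including data that excite fast waves of order one (\cref{thm:data}). The rapidly rotating, strongly stratified and quasi-geostrophic regimes are all covered.

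The closest earlier work is the micro-macro scheme of Fedele, Negulescu and Possanner \cite{FNP} for scalar stiff transport on Cartesian grids, which builds on schemes for anisotropic diffusion \cite{DLNN,LNN}. From it we take the auxiliary variable and its regularization by a mass term. With that regularization alone our argument gives only order $(k+1)/2$. The full order comes from a second term, which pairs the stiff operator with the moments preserved by the Raviart--Thomas interpolant, in the manner of local projection methods \cite{MST}. The kernel of the Fourier symbol, on which our locking theorem rests, was used by Barsukow \cite{Barsukow} to characterize stationarity preserving schemes.

In \cref{sec:edg} we state the problem and the standard method and prove the locking results. The new method is defined and analyzed in \cref{sec:robust}. Estimates in terms of the data follow in \cref{sec:data}, and \cref{sec:conclusions} contains our conclusions.

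\section{The embedded-hybridized discontinuous Galerkin method}
\label{sec:edg}

\subsection{The Boussinesq problem}

Let $\Omega$ be the torus $\T^3=(\R/2\pi\Z)^3$ or a bounded Lipschitz polyhedron in $\R^3$. On the torus all boundary conditions are void. We collect the velocity and the buoyancy in $U=(u,\theta)$. Likewise, $v$ and $w$ denote the first three components of $\R^4$-valued fields $V$ and $W$. The problem reads
\begin{equation}
\label{eq:bouss}
\begin{aligned}
\partial_tU+(u\cdot\nabla)U-D\Delta U+\varepsilon^{-1}MU+(\nabla p,0)&=f &&\text{in }\Omega\times(0,T),\\
\nabla\cdot u&=0&&\text{in }\Omega\times(0,T),
\end{aligned}
\end{equation}
with $U=0$ on $\partial\Omega$ and $U(0)=U_0$. Here $f\in L^2(0,T;L^2(\Omega)^4)$, $D=\operatorname{diag}(\nu,\nu,\nu,\kappa)$ and $\varepsilon,\nu,\kappa\in(0,1]$. We set $\mu:=\max\{\nu,\kappa\}$. The skew-symmetric matrix field $M$ is given by
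\[
M(u,\theta):=(\omega\times u-\theta g,\ g\cdot u),\qquad \omega,g\in W^{k,\infty}(\Omega)^3,
\]
where $k\ge1$ is the polynomial degree used below. Rapid rotation corresponds to $g=0$, strong stratification to $\omega=0$, and the quasi-geostrophic regime to $\omega\cdot g\ne0$.

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, $\norm{\cdot}_s$ for the norm of $H^s(\Omega)$, and $L^2H^s$ for $L^2(0,T;H^s(\Omega))$, and similarly for other Bochner spaces. Let
\[
H:=\{V\in L^2(\Omega)^4:\ \nabla\cdot v=0,\ v\cdot n=0\text{ on }\partial\Omega\},
\]
and let $P$ be the orthogonal projection onto $H$. The operator $L:=PM$ is bounded and skew-adjoint on $H$. A state $V\in H$ is \emph{balanced} if $LV=0$, that is, if $MV$ is a pressure gradient.

\subsection{The discrete Boussinesq problem}

Let $\mathcal T=\{K\}$ be a conforming shape-regular tetrahedral mesh with cell diameters $h_K\le h\le1$, and let $\Gamma^0$ be the union of its facets $F$. Quasi-uniformity is not needed. We define
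\begin{align*}
V_h&:=\{V\in L^2(\Omega)^4:\ V|_K\in P_k(K)^4\ \forall K\},\\
\bar V_h&:=\{\bar V\in C^0(\Gamma^0)^4:\ \bar V|_F\in P_k(F)^4\ \forall F,\ \bar V=0\text{ on }\partial\Omega\},
\end{align*}
as well as $H_h:=V_h\cap H$ and $\bs H_h:=H_h\times\bar V_h$. In computations the constraint in $H_h$ is imposed by a cell pressure of degree $k-1$ and a discontinuous facet pressure of degree $k$. Pairs are written as $\bs V=(V,\bar V)$, and a smooth field is paired with its trace. The diffusion and convection forms are those of \cite{RW17,RW18}:
\begin{align*}
a_h(\bs U,\bs V):=\sum_K\Big[&(D\nabla U,\nabla V)_K+\frac{\alpha}{h_K}(D(U-\bar U),V-\bar V)_{\partial K}\\
&-(D(U-\bar U),\partial_nV)_{\partial K}-(D\partial_nU,V-\bar V)_{\partial K}\Big],\\
o_h(w;\bs U,\bs V):=\sum_K\Big[&-(U,(w\cdot\nabla)V)_K\\
&+\tfrac12\big((w\cdot n)(U+\bar U)+|w\cdot n|(U-\bar U),V-\bar V\big)_{\partial K}\Big].
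\end{align*}
We use the norms
\begin{align*}
\tnorm{\bs V}^2&:=\sum_K\norm{D^{1/2}\nabla V}_K^2+h_K^{-1}\norm{D^{1/2}(V-\bar V)}_{\partial K}^2,\\
\tnorm{\bs V}_*^2&:=\tnorm{\bs V}^2+\sum_Kh_K\norm{D^{1/2}\partial_nV}_{\partial K}^2 .
\end{align*}
For a sufficiently large fixed $\alpha$, the bounds of \cite{RW17}, applied to each component, give
\begin{equation}
\label{eq:a}
a_h(\bs V,\bs V)\gtrsim\tnorm{\bs V}^2,\qquad |a_h(\bs W,\bs V)|\lesssim\tnorm{\bs W}_*\tnorm{\bs V}
\end{equation}
for discrete $\bs V$ and piecewise $H^2$ pairs $\bs W$. Here and below, hidden constants never depend on $h$, $\varepsilon$, $\nu$ or $\kappa$. Let $W\in H_h$, $\bs V\in\bs H_h$ and $U\in (H^2\cap H_0^1)^4$. Integration by parts shows that
\begin{gather}
\label{eq:o}
o_h(w;\bs V,\bs V)=\tfrac12\sum_K\int_{\partial K}|w\cdot n|\,|V-\bar V|^2\,\mathrm ds,\\
\label{eq:cons}
a_h(\bs U,\bs V)+o_h(w;\bs U,\bs V)=((w\cdot\nabla)U-D\Delta U,V).
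\end{gather}
The standard EDG-HDG method seeks $\bs U_h(t)\in\bs H_h$ such that, for all $\bs V\in\bs H_h$,
\begin{equation}
\label{eq:standard}
(\partial_tU_h,V)+a_h(\bs U_h,\bs V)+o_h(u_h;\bs U_h,\bs V)+\varepsilon^{-1}(MU_h,V)=(f,V).
\end{equation}
It is pressure-robust because $H_h\subset H$.

\subsection{Properties of the discrete problem: locking}
\label{ss:lock}

In this section $\Omega=\T^3$, $M$ is constant, $f=0$ and $\nu=\kappa$. Consider any scheme that produces fields $U_h(t)$ in a finite dimensional space $\mathcal V_h\subset L^2(\Omega)^4$ and contains the term $\varepsilon^{-1}(MU_h,V)$, $V\in\mathcal V_h$. Suppose that, for fixed $h$, the time integrals of its other terms stay bounded as $\varepsilon\to0$. For \eqref{eq:standard} this follows from the energy identity. Integrating in time, we see that the distance from $\int_0^TU_h\,\mathrm dt$ to
\[
\mathcal K_h:=\{V\in\mathcal V_h:\ (MV,W)=0\ \ \forall W\in\mathcal V_h\}
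\]
is $O(\varepsilon)$. Now let $U_0$ be a balanced plane wave with wave vector $\xi$. Then $(u_0\cdot\nabla)U_0=0$, so $U=e^{-\nu|\xi|^2t}U_0$ solves \eqref{eq:bouss} for every $\varepsilon$. It follows that
\begin{equation}
\label{eq:lockerr}
\liminf_{\varepsilon\to0}\frac{\norm{\int_0^T(U-U_h)\,\mathrm dt}}{\norm{\int_0^TU\,\mathrm dt}}\ge\frac{\dist(U_0,\mathcal K_h)}{\norm{U_0}},
\end{equation}
where the distance is taken in $L^2(\Omega)^4$.

We call $(\mathcal V_h)$, $h=2\pi/N$, a \emph{lattice family} if there are a compactly supported $\Phi\in L^2(\R^3;\R^{4\times n})$ and finitely many real matrices $B_l$, $l\in\Z^3$, such that $\mathcal V_h$ consists of the fields
\[
\sum_{j\in\Z^3}\Phi(x/h-j)\,y_j,\qquad y_j\in\R^n\ \ N\text{-periodic in }j,\qquad\sum_lB_ly_{j+l}=0\ \ \forall j .
\]
On the scaled copies of a $\Z^3$-periodic mesh, this describes the discretely divergence-free subspaces of the Taylor--Hood, Scott--Vogelius, DG, HDG and EDG methods of any degree, together with any of the usual spaces for $\theta$. It also describes their images under a local reconstruction, such as that of \cite{LR}, or under a local projection.

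\begin{theorem}[Locking of local Galerkin methods]
\label{thm:lock}
Let $(\mathcal V_h)$ be a lattice family. There are $\omega\in\Z^3\setminus\{0\}$, a plane wave $U_0\ne0$ that is balanced for $(\omega,g=0)$, and $h_0>0$ such that
\[
\dist(U_0,\mathcal K_h)\ge\norm{U_0}/\sqrt2\qquad\text{for all }h<h_0 .
\]
The same holds for $\omega=0$ and some $g\in\Z^3\setminus\{0\}$.
\end{theorem}

\begin{proof}
For $m\in\R^3$, let $M_m$ be the matrix with $(\omega,g)=(m,0)$ in the first case and $(\omega,g)=(0,m)$ in the second. We complexify all spaces.

\emph{Step 1: the symbol.} For $\zeta\in\mathbb C^3$ with $|\zeta_i|=1$, put $\Phi_\zeta(x):=\sum_j\zeta^j\Phi(x-j)$, $B(\zeta):=\sum_l\zeta^lB_l$ and
\[
C(\zeta,m):=\int_{(0,1)^3}\Phi_\zeta^*M_m\Phi_\zeta\,\mathrm dx,\qquad
A(\zeta,m):=\begin{pmatrix}C(\zeta,m)&-B(\zeta)^*\\B(\zeta)&0\end{pmatrix}.
\]
The matrix $A$ is skew-Hermitian. It is a trigonometric polynomial in $\zeta$ and affine in $m$. By the discrete Fourier transform, $\mathcal V_h$ is the orthogonal sum, over all $\zeta$ with $\zeta_i^N=1$, of the spaces $\{\Phi_\zeta(x/h)y:B(\zeta)y=0\}$. Since $M_m$ commutes with translations, $\mathcal K_h$ splits accordingly into spaces $\mathcal K_h(\zeta)$. For $y\in\ker B$, the field $\Phi_\zeta(x/h)y$ lies in $\mathcal K_h(\zeta)$ exactly when $Cy\perp\ker B$. This means that $(y,\lambda)\in\ker A(\zeta,m)$ for some $\lambda$.

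\emph{Step 2: points of maximal rank.} Let $r$ be the maximal rank of $A$ over all $(\zeta,m)$, and suppose that it is attained at $(\zeta,m)$. For $m'\in\R^3$ we have $A(\zeta,m+tm')=A+tA'$ with $A'=\operatorname{diag}(C(\zeta,m'),0)$. Write both matrices in block form with respect to $\ker A$ (index $0$) and its orthogonal complement (index $1$). The rank cannot increase, so for small $t$ the Schur complement
\[
tA'_{00}-t^2A'_{01}(A_{11}+tA'_{11})^{-1}A'_{10}
\]
vanishes. Hence $A'_{00}=0$, which gives
\begin{equation}
\label{eq:null}
(M_{m'}V,V)=0\qquad\forall V\in\mathcal K_h(\zeta),\ \forall m'\in\R^3 .
\end{equation}

\emph{Step 3: choice of the axis.} Take an $r\times r$ minor $q(\zeta,m)=\sum_{\beta\in S}q_\beta(m)\zeta^\beta$ of $A$ that does not vanish identically, with $q=1$ if $r=0$. Here $S\subset\Z^3$ is finite, the $q_\beta$ are polynomials, and $q_{\beta_0}\not\equiv0$ for some $\beta_0$. In the first case set $m=\xi\times\xi'$, and in the second case set $m=\xi$. Both maps are onto $\R^3$, so
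\[
|m|^2\,q_{\beta_0}(m)\prod_{\beta\ne\beta'\in S}\xi\cdot(\beta-\beta')
\]
is a nonzero polynomial in $(\xi,\xi')$. We fix integer vectors $\xi,\xi'$ at which it does not vanish. The frequencies $\xi\cdot\beta$ are then distinct, so $t\mapsto q(e^{it\xi},m)$ is a nonzero trigonometric polynomial and its zeros are isolated. Thus, for all small $h$, the rank is maximal at $(\zeta,m)$ with $\zeta:=e^{ih\xi}$, and also $\zeta\ne\bar\zeta$.

\emph{Step 4: choice of the flow.} Let $(a_1,a_2,a_3)$ be a positively oriented orthonormal basis with $a_3=\xi/|\xi|$. In the two cases we set, respectively,
\[
E:=(a_1+ia_2,\,0)e^{i\xi\cdot x},\quad m':=a_3,\qquad\text{and}\qquad E:=(a_1,\,i)e^{i\xi\cdot x},\quad m':=a_1 .
\]
In both cases $M_mE$ is a multiple of $(\xi,0)e^{i\xi\cdot x}$, so $U_0:=\operatorname{Re}E$ is balanced. The Hermitian matrix $J:=iM_{m'}$ has norm one and satisfies $JE=E$. Write $V\in\mathcal K_h(\zeta)$ as $cE+V'$ with $V'\perp E$. By \eqref{eq:null},
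\[
0=(JV,V)\ge|c|^2\norm E^2-\norm{V'}^2 .
\]
Therefore $\norm{E-V}^2\ge(|1-c|^2+|c|^2)\norm E^2\ge\frac12\norm E^2$. Finally, let $V\in\mathcal K_h$ be real. Its components at $\zeta$ and $\bar\zeta$ are $V_\zeta$ and $\overline{V_\zeta}$, and so
\[
\norm{U_0-V}^2\ge2\norm{\tfrac12E-V_\zeta}^2\ge\tfrac14\norm E^2=\tfrac12\norm{U_0}^2 .\qedhere
\]
\end{proof}

The axis in \cref{thm:lock} is in general oblique to the lattice. The next result shows that \eqref{eq:standard} also locks for vertical gravity on generic unstructured meshes.

\begin{proposition}
\label{prop:shear}
Let $\omega=0$, $g=(0,0,1)$ and $\mathcal V_h=H_h$. If no edge of $\mathcal T$ is horizontal, then the balanced shear flow $U_0=(\sin x_3,0,0,0)$ is orthogonal to $\mathcal K_h$.
\end{proposition}

\begin{proof}
Let $V\in\mathcal K_h$. Testing with $(0,0,0,v_3)\in H_h$ gives $v_3=0$. Since $\nabla\cdot v=0$, the flux $\int_0^{2\pi}v_1(a,x_2,z)\,\mathrm dx_2$ is then almost everywhere equal to a function $\psi(z)$ of $z$ alone. Fix $z_0$. The edges meet the plane $x_3=z_0$ in finitely many points. Hence there are open intervals $I$ and $I'\ni z_0$ such that no circle $\{x_1=a,\ x_3=z\}$ with $(a,z)\in I\times I'$ meets an edge. These circles cross the same facets, at points that depend affinely on $(a,z)$. So $\psi$ is a polynomial on $I'$. A periodic function that is locally a polynomial is constant, and thus $(V,U_0)=0$.
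\end{proof}

\begin{remark}
If $\omega\cdot g\ne0$, then $H_h$ contains the exactly balanced states $(g\times\nabla\psi_h,\ \omega\cdot\nabla\psi_h)$ for all continuous piecewise polynomials $\psi_h$ of degree $k+1$. This is why the locking results concern the other two regimes.
\end{remark}

\section{Balance-robustness}
\label{sec:robust}

A slowly evolving solution is close to balance. If it can be written as $U=B+\varepsilon Z$ with $LB=0$, then $\varepsilon^{-1}LU=LZ$, and the stiff force can be computed from the field $Z$ without dividing by $\varepsilon$. By \cref{ss:lock} we cannot ask that the discrete counterpart of $B$ lie in $\mathcal K_h$. We therefore relax the discrete balance condition, and we do so mainly in the directions in which an interpolant violates it.

\subsection{A balance-robust EDG-HDG method}

Let $\pi$ be the cell-wise $L^2$-projection onto $P_{k-1}(K)^4$. For a parameter $\delta\in(0,1]$ we define
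\begin{equation}
\label{eq:s}
s_h(Z,W):=\sum_Kh_K\big((I-\pi)MZ,(I-\pi)MW\big)_K+\delta^2(Z,W).
\end{equation}
From now on, hidden constants are also independent of $\delta$. The reconstruction operator $\mathcal R:H_h\to H_h$ is defined by
\begin{equation}
\label{eq:R}
\varepsilon(M\mathcal RV,W)-s_h(\mathcal RV,W)=(MV,W)\qquad\forall W\in H_h .
\end{equation}
This problem is uniquely solvable, because $M$ is skew-symmetric and $s_h$ is positive definite. The new method seeks $\bs U_h(t)\in\bs H_h$ such that, for all $\bs V\in\bs H_h$,
\begin{equation}
\label{eq:method}
(\partial_tU_h,V)+a_h(\bs U_h,\bs V)+o_h(u_h;\bs U_h,\bs V)+(M\mathcal RU_h,V)=(f,V).
\end{equation}
Without $s_h$, \eqref{eq:R} is solved by $V/\varepsilon$ and we recover \eqref{eq:standard}. The method remains pressure-robust. It is also energy stable, since $W=\mathcal RV$ in \eqref{eq:R} gives
\[
(M\mathcal RV,V)=s_h(\mathcal RV,\mathcal RV)\ge0 .
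\]
By \eqref{eq:a} and \eqref{eq:o}, the equations with test functions $(0,\bar V)$ determine $\bar U_h$ as a locally Lipschitz function of $U_h$. So \eqref{eq:method} is an ordinary differential equation for $U_h$, and by the energy estimate it has a unique solution on $[0,T]$ for every $U_h(0)\in H_h$.

\begin{remark}
The operator $\mathcal R$ is not local, which is how the method escapes \cref{thm:lock}. It need not be assembled. One treats $Z_h=\mathcal RU_h$ as a cell unknown with its own cell and facet pressures. All forms are sums over cells, and in an implicit time step with lagged advecting velocity the local problem for $(U_h,Z_h)$ is coercive. All cell unknowns can thus be condensed. The global system then has one more scalar facet unknown than that of \eqref{eq:standard}.
\end{remark}

The analysis uses an interpolation operator with the following properties. It is provided in \cref{ss:interp}.

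\begin{assumption}
\label{as:Pi}
There is a linear operator $\Pi:H\cap H^{k+1}(\Omega)^4\to H_h$ such that, on every cell $K$,
\begin{enumerate}[label=(\roman*)]
\item $\pi(V-\Pi V)=0$;
\item $|V-\Pi V|_{H^j(K)}\lesssim h_K^{k+1-j}|V|_{H^{k+1}(K)}$ for $j=0,1,2$;
\item $\norm{V-\Pi V}_{L^\infty(K)}\lesssim h_K\norm{\nabla V}_{L^\infty(K)}$.
\end{enumerate}
\end{assumption}

\subsection{A priori error analysis}

We compare the discrete solution with pairs $(U,Z)$ that satisfy
\begin{subequations}
\label{eq:pair}
\begin{align}
\label{eq:pair1}
\partial_tU+P\big((u\cdot\nabla)U-D\Delta U\big)+LZ&=Pf+r,\\
\label{eq:pair2}
L(\varepsilon Z-U)&=\sigma^2Z .
\end{align}
\end{subequations}
For $\sigma=0$ and $r=0$, this says that $U$ solves \eqref{eq:bouss} and that $U-\varepsilon Z$ is balanced. The residual $r$ is needed in \cref{cor:uniform}, and the case $\sigma=\delta$ in \cref{sec:data}.

\begin{theorem}[Balance-robust a priori error estimate]
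\label{thm:main}
Let $\sigma\in\{0,\delta\}$. Let $U\in H^1(0,T;H\cap H^{k+1}\cap H_0^1)$, $Z\in L^2(0,T;H\cap H^{k+1})$ and $r\in L^2(0,T;H)$ satisfy \eqref{eq:pair}, and let $\norm U_{L^\infty W^{1,\infty}}\le\Lambda$. Then the solution of \eqref{eq:method} satisfies
\begin{multline}
\label{eq:main}
\norm{U-U_h}_{L^\infty L^2}+\Big(\int_0^T\tnorm{\bs U-\bs U_h}^2\,\mathrm dt\Big)^{1/2}\\
\lesssim\mu^{1/2}h^k\norm U_{L^2H^{k+1}}+h^{k+1/2}\big(\norm U_{H^1H^{k+1}}+\norm Z_{L^2H^{k+1}}\big)\\
+(\delta-\sigma)\norm Z_{L^2L^2}+\norm r_{L^2L^2}+\norm{U(0)-U_h(0)} .
\end{multline}
The constant depends only on $k$, $\alpha$, $T$, $\Lambda$, $\norm M_{W^{k,\infty}}$ and the shape regularity.
\end{theorem}

\begin{proof}
Let $\bar IU\in\bar V_h$ be the trace of the Lagrange interpolant of $U$, and let $Z_h:=\mathcal RU_h$. We set
\begin{align*}
\bs\eta&:=(U-\Pi U,\ U-\bar IU),&\rho&:=Z-\Pi Z,\\
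\bs e&:=(U_h-\Pi U,\ \bar U_h-\bar IU),&z&:=Z_h-\Pi Z .
\end{align*}
Test \eqref{eq:pair1} with $e\in H$, use \eqref{eq:cons} with $w=u_h$, and subtract the result from \eqref{eq:method}. This gives
\begin{multline}
\label{eq:err1}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm e^2+a_h(\bs e,\bs e)+o_h(u_h;\bs e,\bs e)+(Mz,e)\\
=\big(\partial_t\eta+M\rho-r+((u-u_h)\cdot\nabla)U,\,e\big)+a_h(\bs\eta,\bs e)+o_h(u_h;\bs\eta,\bs e).
\end{multline}
Next, test \eqref{eq:R} and \eqref{eq:pair2} with $z$ and subtract. Since $(Mz,z)=0$,
\begin{equation}
\label{eq:err2}
(Me,z)+s_h(z,z)=(M(\eta-\varepsilon\rho),z)+\big[\sigma^2(Z,z)-s_h(\Pi Z,z)\big].
\end{equation}
In the sum of \eqref{eq:err1} and \eqref{eq:err2} the terms $(Mz,e)$ and $(Me,z)$ cancel. It remains to bound the right hand sides.

We begin with \eqref{eq:err2}. By \cref{as:Pi}(i), the field $\eta-\varepsilon\rho$ is orthogonal to the range of $\pi$. Hence
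\begin{align*}
(M(\eta-\varepsilon\rho),z)&=-(\eta-\varepsilon\rho,(I-\pi)Mz)\\
&\le\Big(\sum_Kh_K^{-1}\norm{\eta-\varepsilon\rho}_K^2\Big)^{1/2}s_h(z,z)^{1/2}\\
&\lesssim h^{k+1/2}\big(\norm U_{k+1}+\norm Z_{k+1}\big)s_h(z,z)^{1/2}.
\end{align*}
For the bracket we note that
\begin{gather*}
\norm{(I-\pi)M\Pi Z}_K\le\norm{(I-\pi)MZ}_K+\norm{M\rho}_K\lesssim h_K^k\norm Z_{H^{k+1}(K)},\\
|\sigma^2(Z,z)-\delta^2(\Pi Z,z)|\le\big((\delta-\sigma)\norm Z+\delta\norm\rho\big)\,\delta\norm z .
\end{gather*}
The bracket is therefore bounded by a multiple of
\[
\big(h^{k+1/2}\norm Z_{k+1}+(\delta-\sigma)\norm Z\big)s_h(z,z)^{1/2}.
\]

We turn to \eqref{eq:err1}. Since $|u-u_h|\le|\eta|+|e|$, the first term on its right hand side is bounded by a multiple of
\[
\big(h^{k+1}(\norm{\partial_tU}_{k+1}+\norm U_{k+1}+\norm Z_{k+1})+\norm r+\norm e\big)\norm e .
\]
By \eqref{eq:a} and the trace inequality, $a_h(\bs\eta,\bs e)\lesssim\mu^{1/2}h^k\norm U_{k+1}\tnorm{\bs e}$.

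For the cell terms of $o_h(u_h;\bs\eta,\bs e)$ we argue as in \cite{BBG,HH}. Let $u_K$ be the mean of $u$ on $K$. Then $(\eta,(u_K\cdot\nabla)e)_K=0$ by \cref{as:Pi}(i). By (iii), we have $|u_h-u_K|\lesssim h_K+|e|$ and $|\eta|\lesssim h_K$ on $K$. An inverse inequality gives
\[
|(\eta,(u_h\cdot\nabla)e)_K|\lesssim h_K(\norm\eta_K+\norm e_K)\norm{\nabla e}_K\lesssim(\norm\eta_K+\norm e_K)\norm e_K .
\]
For the facet terms put $\chi:=|\eta|+|\bar\eta|$. Then $\chi\lesssim h_K$ on $\partial K$ and $\norm\chi_{\partial K}\lesssim h_K^{k+1/2}|U|_{H^{k+1}(K)}$. By \eqref{eq:o} and Young's inequality, the facet terms are at most
\[
\tfrac12o_h(u_h;\bs e,\bs e)+\sum_K\int_{\partial K}|u_h|\chi^2\,\mathrm ds .
\]
Using $|u_h|\lesssim1+|e|$ and the discrete trace inequality,
\[
\int_{\partial K}|u_h|\chi^2\,\mathrm ds\lesssim\norm\chi_{\partial K}^2+h_K\norm e_{\partial K}\norm\chi_{\partial K}\lesssim h_K^{2k+1}|U|_{H^{k+1}(K)}^2+\norm e_K^2 .
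\]

We add \eqref{eq:err1} and \eqref{eq:err2}, and absorb the terms in $\tnorm{\bs e}$, $o_h(u_h;\bs e,\bs e)$ and $s_h(z,z)$ on the left. For some $c>0$ we obtain
\begin{multline*}
\tfrac{\mathrm d}{\mathrm dt}\norm e^2+c\tnorm{\bs e}^2\lesssim\norm e^2+\mu h^{2k}\norm U_{k+1}^2+(\delta-\sigma)^2\norm Z^2+\norm r^2\\
+h^{2k+1}\big(\norm U_{k+1}^2+\norm{\partial_tU}_{k+1}^2+\norm Z_{k+1}^2\big).
\end{multline*}
Gronwall's lemma and the interpolation estimates for $\bs\eta$ now yield \eqref{eq:main}.
\end{proof}

With $\sigma=0$, $r=0$, $\delta\le h^{k+1/2}$ and $U_h(0)=\Pi U_0$, the error is $O(h^k(\mu+h)^{1/2})$, as for the Navier--Stokes equations without a stiff term. Only the norms of $U$ and $Z$ enter. For the flows of \cref{ss:lock} we may take $Z=0$. If the first term in \eqref{eq:s} is dropped, the same proof gives $\delta+h^{k+1}/\delta$, which is at best of order $(k+1)/2$.

The range of $L$ need not be closed, so a bounded smooth $Z$ need not exist. This does not affect uniform convergence.

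\begin{corollary}[Balance-robustness]
\label{cor:uniform}
Fix $\Omega$, $M$, $f$ and $T$. Let $\mathcal U$ be a set of solutions of \eqref{eq:bouss}, with arbitrary parameters $\varepsilon,\nu,\kappa\in(0,1]$, that is bounded in $H^1H^{k+1}\cap L^\infty W^{1,\infty}$. Let $U_h(0)=\Pi U(0)$, and let $\delta\to0$ as $h\to0$. Then
\[
\lim_{h\to0}\ \sup_{U\in\mathcal U}\ \norm{U-U_h}_{L^\infty L^2}=0 .
\]
\end{corollary}

\begin{proof}
Take $U_n\in\mathcal U$ and meshes with $h_n\to0$. It suffices to show that the error tends to zero along a subsequence. We may assume that $\varepsilon_n\to\varepsilon_*$ and $D_n\to D_*$. We may also assume that $U_n\to U_*$ weakly-$*$ in $H^1H^{k+1}\cap L^\infty W^{1,\infty}$ and strongly in $C([0,T];H^1)$. If $\varepsilon_*>0$, we apply \cref{thm:main} with $Z=U_n/\varepsilon_n$.

Let $\varepsilon_*=0$. By \eqref{eq:bouss}, the fields $\varepsilon_n^{-1}LU_n$ converge weakly in $L^2(0,T;H)$ to
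\[
G:=Pf-\partial_tU_*-P\big((u_*\cdot\nabla)U_*-D_*\Delta U_*\big).
\]
Hence $LU_*=0$. Moreover, $G$ lies in the closure of the range of $L$ in $L^2(0,T;H)$, because this closure is weakly closed. Smooth compactly supported solenoidal fields are dense in $L^2(0,T;H)$. So, given $\gamma>0$, there is such a field $Z$ with $\norm{LZ-G}_{L^2L^2}\le\gamma$.

The pair $(U_*+\varepsilon_nZ,\,Z)$ satisfies \eqref{eq:pair} with the parameters $\varepsilon_n$, $D_n$ and $\sigma=0$, and with a residual $r_n$ that tends to $LZ-G$ in $L^2L^2$. For large $n$ the bound $\Lambda$ can be chosen independently of $\gamma$. \Cref{thm:main} gives
\[
\limsup_{n\to\infty}\norm{U_*+\varepsilon_nZ-U_{h_n}}_{L^\infty L^2}\lesssim\gamma .
\]
Since $U_*+\varepsilon_nZ-U_n\to0$ in $L^\infty L^2$ and $\gamma$ is arbitrary, the proof is complete.
\end{proof}

By \eqref{eq:lockerr}, this is exactly the statement that fails for the methods of \cref{thm:lock}.

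\subsection{An interpolation operator}
\label{ss:interp}

\begin{lemma}
Let $\Pi$ act on the velocity as the Raviart--Thomas interpolant onto $P_k(K)^3+xP_k(K)$, and on the buoyancy as the $L^2$-projection onto $P_k(K)$. Then \cref{as:Pi} holds.
\end{lemma}

\begin{proof}
We use the standard properties of this interpolant \cite[Chapter~2]{BBF}. It preserves normal continuity and vanishing normal traces, and it maps divergence-free fields to divergence-free fields. Divergence-free Raviart--Thomas fields belong to $P_k(K)^3$, so $\Pi V\in H_h$. The interior degrees of freedom are the moments against $P_{k-1}(K)^3$, which gives (i). Finally, $\Pi$ reproduces $P_k(K)^4$ and is bounded on $H^1$ and on $W^{1,\infty}$ of the reference cell. Scaling and the Bramble--Hilbert lemma give (ii) and (iii).
\end{proof}

\section{Error estimates in terms of the data}
\label{sec:data}

In this section $\Omega=\T^3$ and $f=0$. The vectors $\omega$ and $g$ are constant real multiples of integer vectors, and either may vanish. This includes the usual vertical axes and the oblique axes of \cref{thm:lock}. Let $P_0$ be the orthogonal projection of $H$ onto the balanced states.

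\begin{theorem}[Uniform rates of convergence]
\label{thm:data}
Let $U_0\in H$ have mean zero and satisfy $\norm{U_0}_{k+6}\le R$. There is $T>0$, depending only on $R$, such that the following holds for all $\varepsilon,\nu,\kappa,\delta\in(0,1]$. Problem \eqref{eq:bouss} has a classical solution $U$ on $[0,T]$, and the solution of \eqref{eq:method} with $U_h(0)=\Pi U_0$ satisfies these bounds.
\begin{enumerate}[label=(\alph*)]
\item If the data are well prepared, that is, if $\norm{LU_0}_{k+2}\le R\varepsilon$, then
\[
\norm{U-U_h}_{L^\infty L^2}\lesssim\mu^{1/2}h^k+h^{k+1/2}+\delta .
\]
\item Without any further assumption on $U_0$,
\[
\norm{P_0(U-U_h)}_{L^\infty L^2}\lesssim\mu^{1/2}h^k+\delta^{-1}h^{k+1/2}+\delta^{2/3}.
\]
\end{enumerate}
The constants depend only on $R$, $M$, $k$, $\alpha$ and the shape regularity.
\end{theorem}

The choice $\delta=h^{k+1/2}$ gives the rate $h^k(\mu+h)^{1/2}$ in (a). The choice $\delta=h^{(6k+3)/10}$ gives order $(2k+1)/5$ in (b). The single choice $\delta=h^k$ gives order $k$ in (a) and order $1/2$ in (b).

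For the proof we diagonalize $L$. On the Fourier modes with wave vector $\xi\ne0$, it acts as a real skew-symmetric matrix on the three dimensional space $\{(\hat u,\hat\theta):\xi\cdot\hat u=0\}$. Its eigenvalues are
\[
0\quad\text{and}\quad\pm i\,\big((\omega\cdot\xi)^2+|g\times\xi|^2\big)^{1/2}/|\xi| .
\]
The complex mean-free fields in $H$ thus have an orthonormal basis of Fourier modes $\varphi_j$, with wave vectors $\xi_j$, such that $L\varphi_j=i\lambda_j\varphi_j$. By the assumption on $\omega$ and $g$,
\begin{equation}
\label{eq:gap}
\lambda_j=0\qquad\text{or}\qquad|\xi_j|^{-1}\lesssim|\lambda_j|\lesssim1 .
\end{equation}
Let $\sigma\in\{0,\delta\}$ and $U=\sum_jc_j\varphi_j$. Then \eqref{eq:pair2} is solved by
\begin{equation}
\label{eq:Z}
Z=\sum_{\lambda_j\ne0}\frac{i\lambda_jc_j}{i\varepsilon\lambda_j-\sigma^2}\,\varphi_j,\qquad\text{with}\quad LZ=\sum_ja_j^\sigma c_j\varphi_j,\quad a_j^\sigma:=\frac{\lambda_j^2}{\sigma^2-i\varepsilon\lambda_j},
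\end{equation}
where $a_j^\sigma:=0$ if $\lambda_j=0$. Note that $\operatorname{Re}a_j^\sigma\ge0$. Let $(U^\sigma,Z^\sigma)$ be the solution of \eqref{eq:pair} with this choice of $Z$, with $r=0$ and with initial value $U_0$. In particular, $U^0$ solves \eqref{eq:bouss}.

The map $U\mapsto LZ$ is a bounded Fourier multiplier, and $(LZ,U)_{H^s}=\sigma^2\norm Z_s^2$. The standard local existence theory and commutator estimate \cite[Chapter~3]{MB} therefore apply and give, for $3\le s\le k+6$,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm{U^\sigma}_s^2+\sigma^2\norm{Z^\sigma}_s^2\lesssim\norm{\nabla U^\sigma}_{L^\infty}\norm{U^\sigma}_s^2 .
\]
Taking first $s=3$ and then $s=k+6$, we find $T=T(R)$ such that the solution exists on $[0,T]$ and
\begin{equation}
\label{eq:unif}
\norm{U^\sigma}_{L^\infty H^{k+6}}+\sigma\norm{Z^\sigma}_{L^2H^{k+6}}\lesssim1 .
\end{equation}

Put $\mathcal N(U,V):=P(u\cdot\nabla)V$ and $\Gamma_{jl}:=P_0\big(\mathcal N(\varphi_j,\varphi_l)+\mathcal N(\varphi_l,\varphi_j)\big)$. This is a Fourier mode with wave vector $\xi_j+\xi_l$. The next lemma is a quantitative form of the classical fact that resonant waves do not force the balanced flow \cite{Greenspan,EM}. We include a proof that covers all constant $M$.

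\begin{lemma}
\label{lem:waves}
If $\lambda_j\ne0$, then $\norm{\Gamma_{jl}}\lesssim|\lambda_j+\lambda_l|\,|\lambda_j|^{-1}(|\xi_j|+|\xi_l|)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the bilinear $L^2$-pairing. For smooth $U,V,W\in H$, the bracket $[U,V]:=(u\cdot\nabla)V-(v\cdot\nabla)U$ lies in $H$. Integration by parts gives
\begin{equation}
\label{eq:pol}
\langle\mathcal N(U,V)+\mathcal N(V,U),W\rangle=-\langle U,[V,W]\rangle-\langle V,[U,W]\rangle .
\end{equation}
Since $M$ is constant and skew-symmetric, $\langle M(u\cdot\nabla)V,W\rangle$ is symmetric in $V$ and $W$. Consequently
\[
\langle M[U,V],W\rangle+\langle M[V,W],U\rangle+\langle M[W,U],V\rangle=0 .
\]
If $LW=0$, the first term vanishes and we obtain $\langle LU,[V,W]\rangle=\langle LV,[U,W]\rangle$. For $U=\varphi_j$ and $V=\varphi_l$, the right hand side of \eqref{eq:pol} therefore equals
\[
-\frac{\lambda_j+\lambda_l}{\lambda_j}\,\langle\varphi_l,[\varphi_j,W]\rangle .
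\]
The choice $W=\overline{\Gamma_{jl}}$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:slow}
We have $\norm{P_0(U^0-U^\delta)}_{L^\infty L^2}\lesssim\delta^{2/3}$.
\end{lemma}

\begin{proof}
We prove two bounds. First, $|a_j^\delta-a_j^0|\le\delta^2/\varepsilon^2$ and $\operatorname{Re}a_j^\delta\ge0$. The $L^2$ energy estimate for $U^0-U^\delta$, together with \eqref{eq:unif}, gives
\begin{equation}
\label{eq:first}
\norm{U^0-U^\delta}_{L^\infty L^2}\lesssim\delta^2/\varepsilon^2 .
\end{equation}

For the second bound we integrate by parts in time, as in the averaging method of \cite{Schochet}. Fix $\sigma\in\{0,\delta\}$ and omit the superscript. The coefficients of $U$ satisfy $\dot c_j+a_jc_j=G_j$, where $G=\sum_jG_j\varphi_j:=D\Delta U-\mathcal N(U,U)$ is bounded in $H^4$. The balanced part $B:=P_0U$ satisfies
\begin{multline*}
\partial_tB+P_0\mathcal N(B,B)-P_0D\Delta B\\
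=\sum_{\lambda_j\ne0}c_jP_0D\Delta\varphi_j-\frac12\sum_{(\lambda_j,\lambda_l)\ne(0,0)}c_jc_l\Gamma_{jl}=:\varrho .
\end{multline*}
For $\lambda_j\ne0$ we have $a_j^{-1}=\sigma^2\lambda_j^{-2}-i\varepsilon\lambda_j^{-1}$. So \eqref{eq:gap} gives
\[
|a_j^{-1}|\lesssim(\varepsilon+\sigma^2)|\xi_j|^2 .
\]
If $\lambda_l\ne0$ as well, then
\[
|a_j^{-1}+a_l^{-1}|\gtrsim\sigma^2+\varepsilon|\lambda_j+\lambda_l|\gtrsim(\varepsilon+\sigma^2)|\lambda_j+\lambda_l| .
\]
We combine these bounds with \cref{lem:waves} and the identity $a_j+a_l=a_ja_l(a_j^{-1}+a_l^{-1})$. When one of $\lambda_j,\lambda_l$ vanishes, we use instead the trivial bound $\norm{\Gamma_{jl}}\lesssim|\xi_j|+|\xi_l|$. For every pair in the double sum we find that either $\Gamma_{jl}=0$, or $a_j+a_l\ne0$ and
\[
\frac{\norm{\Gamma_{jl}}}{|a_j+a_l|}\lesssim(\varepsilon+\sigma^2)|\xi_j|^4|\xi_l|^4 .
\]
In the nonzero terms of $\varrho$ we now substitute
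\[
c_j=\frac{G_j-\dot c_j}{a_j},\qquad c_jc_l=\frac{G_jc_l+c_jG_l-\partial_t(c_jc_l)}{a_j+a_l}.
\]
This gives $\varrho=\partial_t\varrho_1+\varrho_2$ with balanced fields $\varrho_1,\varrho_2$, which we may take to be real. We apply the product estimates $\norm{\phi\psi}_3\lesssim\norm\phi_3\norm\psi_3$ and $\norm{\phi\psi}\lesssim\norm\phi\,\norm\psi_2$ to the Fourier series with the moduli of the coefficients. The result is
\[
\norm{\varrho_1}_3\lesssim(\varepsilon+\sigma^2)(\norm U_7+\norm U_7^2),\qquad\norm{\varrho_2}\lesssim(\varepsilon+\sigma^2)\norm G_4(1+\norm U_6).
\]
By \eqref{eq:unif}, the balanced field $\tilde B^\sigma:=B-\varrho_1$ is thus bounded in $H^3$ and satisfies
\[
\norm{\partial_t\tilde B^\sigma+P_0\mathcal N(\tilde B^\sigma,\tilde B^\sigma)-P_0D\Delta\tilde B^\sigma}\lesssim\varepsilon+\sigma^2 .
\]
The initial values of $\tilde B^0$ and $\tilde B^\delta$ differ by $O(\varepsilon+\delta^2)$. The $L^2$ energy estimate for their difference therefore gives
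\begin{equation}
\label{eq:second}
\norm{P_0(U^0-U^\delta)}_{L^\infty L^2}\lesssim\varepsilon+\delta^2 .
\end{equation}
We use \eqref{eq:first} if $\varepsilon\ge\delta^{2/3}$, and \eqref{eq:second} otherwise.
\end{proof}

\begin{proof}[Proof of \cref{thm:data}]
For (a) we argue as in \cite{KM}. The field $V:=\partial_tU^0$ satisfies
\[
\partial_tV+\mathcal N(U^0,V)+\mathcal N(V,U^0)-D\Delta V+\varepsilon^{-1}LV=0,
\]
and $\norm{V(0)}_{k+2}\lesssim1$ because the data are well prepared. The stiff term drops out of the $H^{k+2}$ energy estimate, which reads
\[
\tfrac{\mathrm d}{\mathrm dt}\norm V_{k+2}^2\lesssim\norm{U^0}_{k+3}\norm V_{k+2}^2 .
\]
So $V$ is bounded in $L^\infty H^{k+2}$, and hence so is $LZ^0=D\Delta U^0-\mathcal N(U^0,U^0)-V$. By \eqref{eq:gap} and \eqref{eq:Z},
\[
\norm{Z^0}_{k+1}\lesssim\norm{LZ^0}_{k+2}\lesssim1 .
\]
\Cref{thm:main} with $\sigma=0$ now gives (a).

For (b), estimate \eqref{eq:unif} and equation \eqref{eq:pair1} show that $Z^\delta$ and $\partial_tU^\delta$ are $O(1/\delta)$ in $L^2H^{k+1}$, whatever the value of $\varepsilon$. \Cref{thm:main} with $\sigma=\delta$ gives
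\[
\norm{U^\delta-U_h}_{L^\infty L^2}\lesssim\mu^{1/2}h^k+\delta^{-1}h^{k+1/2}.
\]
Since $P_0$ is an orthogonal projection, (b) follows from \cref{lem:slow}.
\end{proof}

\begin{remark}
The fast waves are not filtered out when the mesh can resolve them. For arbitrary data, \cref{thm:main} with $Z=U/\varepsilon$ bounds the error of the full solution by a multiple of $\mu^{1/2}h^k+(h^{k+1/2}+\delta)/\varepsilon$.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Pressure-robustness does not protect a three dimensional discretization against dominant Coriolis and buoyancy forces, and no choice of local Galerkin space on a lattice does so for all axes. Applying these forces to the reconstruction \eqref{eq:R} removes the locking on all shape-regular tetrahedral meshes, at the cost of one scalar facet unknown. The resulting method keeps the order $k+1/2$ for well-prepared periodic data and captures the balanced dynamics for arbitrary smooth periodic data.

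Our analysis is continuous in time, and we have not tested the method numerically. The constants depend on $M$, and so on the ratio of the Rossby and Froude numbers. As with other Reynolds-robust estimates, those of \cref{sec:robust} involve Sobolev norms of the solution and do not cover unresolved boundary layers. We do not know whether the rate in \cref{thm:data}(b) is sharp.

\end{document}
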